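\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The logarithmic range of genus stabilization]
{The logarithmic range of genus stabilization for coverings with symmetric or simple monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Perroni proved that the actions of a finite group $G$ on curves are classified by a homological invariant once the genus $g$ of the quotient is large. Their proof gives no bound for $g$.

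We show that $g\geq K\log n$ suffices when $G$ is $S_n$ or any simple subgroup of $S_n$. The constant $K$ is absolute, the ramification is arbitrary, and the logarithm is optimal. In the same range we classify the components of Hurwitz spaces over a fixed curve for $S_n$ and $A_n$, provided that the local monodromies normally generate the group.

The proof produces a handle with trivial monodromy by repeatedly doubling the number of sheets under control, at a bounded average cost in genus.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find the genus from which the components of the moduli spaces of curves with symmetries are classified by their homological invariant. Our main case is the one going back to Hurwitz, that of $n$-sheeted coverings with symmetric or alternating monodromy.

We begin with the setting. Let a finite group $G$ act faithfully on a complex projective curve $C$. Suppose that $C'=C/G$ has genus $g$ and that $C\to C'$ has $d$ branch points. The monodromy of the covering is a \emph{Hurwitz generating system}
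$$
v=(c_1,\dots,c_d;\,a_1,b_1,\dots,a_g,b_g),\qquad c_i\neq1,\qquad \prod_i c_i\prod_j[a_j,b_j]=1,
$$
whose entries generate $G$. The irreducible components of the moduli space of curves with a $G$-action correspond to the orbits of the mapping class group $\Map_{g,d}$ on these systems, taken up to conjugation. We call the orbits \emph{equivalence classes}. We keep the marking of $G$ throughout; the unmarked statements follow on dividing by $\Aut(G)$.

The first invariant of a class is its \emph{type} $\nu$, which counts the $c_i$ in each conjugacy class. A type is \emph{admissible} if the product of the $c_i$ is trivial in $G^{ab}$. Let $\Ga$ be the union of the conjugacy classes that occur. The second invariant, $\e$, takes its values in a coset of a quotient $H_{2,\Ga}(G)$ of the Schur multiplier. After the work of Nielsen and Edmonds \cite{Edm} on special groups, and of Livingston \cite{Liv} on stable equivalence, the following was proved.

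\begin{theo}[Dunfield--Thurston \cite{DT} for $d=0$; Catanese--L\"onne--Perroni \cite{CLP}]
For every $G$ and $d$ there is an integer $s$ such that, for $g>s$, the equivalence classes modulo $\Aut(G)$ are classified by $(\nu,\e)$ modulo $\Aut(G)$.
\end{theo}

The integer $s$ arises because a sequence of surjections of finite sets is eventually bijective, and it is not explicit. The problem of bounding it is raised in \cite{CLP}, and again by Samperton \cite{Sam}. These arguments, like Putman's homological stability theorem \cite{Put}, find a handle with trivial monodromy by the pigeonhole principle in $G$. That step alone requires a genus of order $|G|$, which is $n!$ for $S_n$. On the other hand, no constant bound works for all simple groups, by a theorem of Funar and Lochak \cite{FL}.

Our main result is the following.

\begin{theo}\label{A}
There is an absolute constant $K$ with the following property. Let $n\geq2$, let $G$ be $S_n$ or a simple subgroup of $S_n$, and let $g\geq K\log n$. Then, for every $d\geq0$ and every admissible type $\nu$, the invariant $\e$ is a bijection from the set of equivalence classes of genus $g$ and type $\nu$ onto a coset of $H_{2,\Ga}(G)$.
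\end{theo}

For $S_n$ and $A_n$ with $n\geq8$ there are thus one or two components, and the cycle types decide which (Remark \ref{schur}). As a function of the degree, the bound is optimal up to the value of $K$.

\begin{theo}\label{B}
For every sufficiently large $g$ there is an $n$ with $8\leq n\leq 60^{2g}$ such that the unramified $A_n$-coverings of curves of genus $g$ form at least three components, although $\e$ takes only two values.
\end{theo}

Hence the least degree in which the classification fails over genus $g$, for the groups of Theorem \ref{A}, lies between two exponential functions of $g$.

One can also keep the base curve fixed. The classical irreducibility theorems for these Hurwitz spaces assume simple branching, or many branch points of prescribed types; see \cite{GK,GHS,Kan,KK}. In our range a single branch point is enough.

\begin{theo}\label{C}
Let $G=A_n$ or $S_n$, $n\geq5$, and let $C'$ be any curve of genus $g\geq K\log n$. Let $\nu$ be an admissible type such that $\Ga$ generates $G$. Then $\e$ is a bijection from the set of components of the Hurwitz space of connected $G$-coverings of $C'$ of type $\nu$ onto a coset of $H_{2,\Ga}(G)$.
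\end{theo}

Section 2 sets up the moves and the invariant. In Section 3 a cancellation argument reduces the three theorems to the existence of one handle with trivial monodromy. Section 4 constructs this handle. Its first step applies to any finite group and gives the range $\log|G|$, that is, $n\log n$ for $S_n$. The passage to $\log n$ comes from the doubling argument of Proposition \ref{double}.

We borrow the random subproducts of \cite{BCFLS}, and a way of flattening a distribution due to Cooperman and Dixon \cite{Dix}. The use of powers $G^k$ to prove multiple transitivity is taken from \cite{DT}, and the example in Theorem \ref{B} is a Kodaira--Parshin construction. The classification of finite simple groups enters through the list of $6$-transitive groups and in the last step of Section 4.

Our constant $K$ is effective but very large. We do not know whether, for groups of Lie type, the logarithm of the degree can be replaced by that of the rank. Nor do we know whether Theorem \ref{A} has an analogue for $g=0$, with branch points in place of handles.

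\section{Moves and the $\e$-invariant}

In this section $G$ is any finite group. We need to cut Hurwitz systems into pieces, so we first drop the conditions on the product and on generation.

\begin{definition}
A \emph{letter} is either a \emph{branch letter} $c\in G\setminus\{1\}$, with value $c$, or a \emph{handle} $(a,b)\in G^2$, with value $[a,b]=aba^{-1}b^{-1}$. A \emph{word} $w$ is a finite sequence of letters. We write $\ev(w)$ for the product of the values, $g(w)$ for the number of handles (the \emph{genus}), and $\langle w\rangle$ for the group generated by the entries. The word ${}^xw$ is obtained by applying $s\mapsto xsx^{-1}$ to all entries.

A word is \emph{generating} if $\langle w\rangle=G$. It is \emph{standard} if its branch letters precede its handles, and it is a \emph{block} if it has no branch letters. The \emph{trivial handle} is $e=(1,1)$.
\end{definition}

A word is the monodromy of a covering of a punctured surface with one boundary component. A \emph{move} is a substitution of the entries induced by a homeomorphism fixing the boundary. By the Dehn--Nielsen theorem, the moves are the invertible substitutions which formally preserve $\ev$ and send branch letters to conjugates of branch letters. We write $v\sim w$ if a move takes $v$ to $w$. This relation is compatible with concatenation. On Hurwitz generating systems it is the equivalence of the introduction, since simultaneous conjugation is induced by pushing the boundary around the surface.

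The following are moves, as one checks by multiplying out:
\begin{align}
v\,w&\sim {}^{\ev(v)}w\;v\sim w\;{}^{\ev(w)^{-1}}v,\label{m1}\\
(a,b)&\sim(aba^{-1},a^{-1})\sim(b^{-1},bab^{-1}),\label{m2}\\
(x,y)\,w&\sim{}^xw\;(x,\ev(w)^{-1}y),\label{m3}\\
(x,y)\,(a,b)&\sim(xa,b)\,(bxb^{-1},[a,b]^{-1}yb^{-1}),\label{m4}\\
c\,(a,b)&\sim(ca,b)\;{}^bc.\label{m5}
\end{align}
By \eqref{m1} a subword can be \emph{carried} to any position: it gets conjugated, and all other letters are unchanged. To \emph{rotate} a handle is to replace $(a,b)$ by $(aba^{-1},a^{-1})$.

Every move is a composite of moves that involve at most two adjacent letters. Indeed, carrying is such a composite, so it suffices to consider standard words. Their mapping class group is generated by the Lickorish twists, the half twists of adjacent punctures, and the pushes of a puncture around one handle \cite[\S\S4.4, 9.1]{FM}.

A \emph{subproduct} of a standard word with $r$ letters is a formal product $x_1\cdots x_r$ of the following kind. We take $x_i\in\{1,c\}$ if the $i$-th letter is $c$, and $x_i\in\{1,a,b^{-1}\}$ if it is $(a,b)$. At least one handle must contribute its $a$ or its $b^{-1}$.

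\begin{lemma}\label{sub}
For each subproduct there is a move between standard words, independent of the values of the entries, which makes this subproduct the first entry of the last handle.
\end{lemma}

\begin{proof}
By \eqref{m2} we may assume that each contributing handle contributes its first entry. Carry the letters that do not contribute to the right end. The last contributing letter is a handle. Multiply its first entry by the preceding contributions, from right to left, using \eqref{m4} and \eqref{m5}. Then carry the other letters to their standard places on its left.
\end{proof}

\begin{lemma}\label{triv}
A handle of value $1$ commutes with every word up to $\sim$. If $x\in\langle w\rangle$, then $w\,(x,1)\sim w\,e$.
\end{lemma}

\begin{proof}
The first claim is \eqref{m1}. For $b=1$, the moves \eqref{m4} and \eqref{m5} read $(s,t)(a,1)\sim(sa,1)(s,t)$ and $c\,(a,1)\sim(ca,1)\,c$. Together with \eqref{m2}, they multiply $a$ by any element of a generating set of $\langle w\rangle$ without changing $w$.
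\end{proof}

\subsection{The invariant and stable equivalence}

Let $F$ be the free group on symbols $\hat x$, $x\in G$, and write $G=F/R$. The central extension $F/[F,R]$ of $G$ contains $H_2(G)=(R\cap[F,F])/[F,R]$. Commuting elements $c,z$ define a class $c\wedge z=[\hat c,\hat z]\in H_2(G)$. Let $\Theta_\Ga$ be the subgroup generated by these classes with $c\in\Ga$, and set
$$
H_{2,\Ga}(G)=H_2(G)/\Theta_\Ga,\qquad E=(F/[F,R])/\Theta_\Ga .
$$
The conjugacy class in $E$ of a lift of $c\in\Ga$ maps bijectively onto the class of $c$. We can therefore fix lifts $\tilde c\in E$, for $c\in\Ga$, compatibly with conjugation.

\begin{definition}
For a Hurwitz generating system $v$ we set
$$\e(v)=\prod_i\tilde c_i\prod_j[\hat a_j,\hat b_j]\in\ker(E\to G).$$
\end{definition}

The lifts of the $a_j$ and $b_j$ do not matter. Applying a move to the lifted word shows that $\e$ is constant on equivalence classes. If $v$ and $w$ have the same type, then
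$$
\e(v)\e(w)^{-1}\in\ker(E\to G)\cap[E,E]=H_{2,\Ga}(G).
$$
This ratio is independent of the lifts $\tilde c$, and it is natural with respect to epimorphisms of pairs $(G,\Ga)$.

The next proposition is the marked form of \cite[Thm.~3.5]{CLP}. It shows that $(\nu,\e)$ carries the same information as the invariant used there. We recall how it follows from Livingston's theorem.

\begin{prop}\label{stable}
Let $v,w$ be Hurwitz generating systems with the same genus, type and invariant $\e$. Then $ve^t\sim we^t$ for some $t$. For an admissible type, every element of the relevant coset of $H_{2,\Ga}(G)$ is a value of $\e$ in some genus.
\end{prop}

\begin{proof}
Write $v\approx w$ if $ve^s\sim we^t$ for some $s,t$. Livingston's theorem \cite{Liv}, \cite[\S6]{DT} states that two generating blocks of value $1$ with the same class in $H_2(G)$ are related by $\approx$.

By Lemma \ref{triv} and \eqref{m2}, handles $(x,1)$ and $(1,x)$ may be inserted in a generating word, up to $\approx$. By \eqref{m3} we can then conjugate any branch letter at will. Hence $v\approx pv'$ and $w\approx pw'$, where $p$ consists of branch letters and $v',w'$ are generating blocks.

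Let $\bar w'$ be obtained from $w'$ by reversing the order of all entries. Then $v'\bar w'$ has value $1$, and its class lies in $\Theta_\Ga$. If $z$ commutes with a letter $c$ of $p$, then $c\,(1,z)\sim(c,z)\,c$ by \eqref{m5}. So we may add such handles $(c,z)$ to $v'$ until the class of $v'\bar w'$ vanishes. Let $z_0$ be a generating block of handles $(s,1)$. Livingston's theorem gives $v'\bar w'\approx z_0\approx\bar w'w'$, whence
$$v'\approx v'z_0\approx v'\bar w'w'\approx z_0w'\approx w'.$$

For the last claim, choose branch letters of type $\nu$, and add handles so that the word is generating and has value $1$. Then add a block representing any given class of $H_2(G)$.
\end{proof}

\section{The main Theorem}

For $n\geq2$ let $\mathcal G_n$ consist of the simple subgroups of $S_n$ and the groups $A_n^k$, $S_n^k$ with $1\leq k\leq6$. All constants implied by $O(\cdot)$ are absolute. We prove the following form of Theorem \ref{A}.

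\begin{theo}\label{main}
There is an absolute constant $K$ such that the conclusion of Theorem \ref{A} holds for all $G\in\mathcal G_n$ and all $g\geq K\log n$.
\end{theo}

The essential input is the existence of a trivial handle.

\begin{theo}\label{handle}
There is an integer $T=O(\log n)$ such that, for $G\in\mathcal G_n$, every generating word of genus greater than $T$ is equivalent to a word $w\,e$.
\end{theo}

Its proof occupies Section 4. To deduce Theorem \ref{main} we must cancel the unknown number $t$ of handles in Proposition \ref{stable}. The idea is that a word of genus $T$ can absorb any number of handles, one at a time. Two such words can then simulate an arbitrarily long word, just as two stacks simulate a tape.

\begin{prop}\label{cancel}
Let $G$ be generated by $T\geq2$ elements. Assume that every generating word of genus greater than $T$ is equivalent to a word ending in $e$. If $v,w$ are generating words of genus at least $3T$ and $ve^t\sim we^t$, then $v\sim w$.
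\end{prop}

\begin{proof}
Call a generating word of genus $T$ a \emph{store}. For every store $z$ and every letter $\ell$, choose stores $z*\ell$ and $\ell*z$ with
$$
z\,\ell\sim(z*\ell)\,e^{g(\ell)},\qquad \ell\,z\sim(\ell*z)\,e^{g(\ell)},\qquad z*e=z .
$$
Fix a store $z_0=(s_1,1)\cdots(s_T,1)$. For a word $u=\ell_1\cdots\ell_r$ define stores by
$$
p_0=z_0,\quad p_i=p_{i-1}*\ell_i,\qquad q_r=z_0,\quad q_{i-1}=\ell_i*q_i .
$$
Since $p_{i-1}q_{i-1}e^2\sim p_{i-1}\ell_iq_ie^{2-g(\ell_i)}\sim p_iq_ie^2$, the equivalence class $\Phi(u)$ of $p_iq_ie^2$ does not depend on $i$. It also contains the word
$$
p_{i-1}\,\ell_i\ell_{i+1}\,q_{i+1}\,e^{2-g(\ell_i\ell_{i+1})}.
$$
Here $p_{i-1}$ and $q_{i+1}$ do not depend on $\ell_i,\ell_{i+1}$. So $\Phi(u)$ is unchanged by moves on two adjacent letters, and hence by all moves. Taking $i=r$ shows that $\Phi(ue)=\Phi(u)$. Finally, if $u$ is generating and $g(u)\geq2$, Lemma \ref{triv} gives
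$$
u\,e^{2T}\sim z_0uz_0\sim p_rq_re^{g(u)} .
$$
Thus $\Phi(u)$ and $g(u)$ determine the class of $ue^{2T}$.

By hypothesis $v\sim ue^{2T}$ and $w\sim u'e^{2T}$, with $u,u'$ generating and of the same genus, at least $T$. From $ve^t\sim we^t$ we get $\Phi(u)=\Phi(u')$. Therefore $v\sim w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T\geq12$ in Theorem \ref{handle}, so that all groups in $\mathcal G_n$ are generated by $T$ elements. Choose $K$ with $K\log n\geq3T$. Injectivity follows from Propositions \ref{stable} and \ref{cancel}. Each value in the coset occurs in some genus. Adding trivial handles, or removing them by Theorem \ref{handle}, we realize it in genus $g$.
\end{proof}

\begin{rem}\label{schur}
For $G=S_n$ or $A_n$ and $n\geq8$ we have $H_2(G)=\ZZ/2$. There are two components exactly when no $c\in\Ga$ has its two lifts to the Schur cover conjugate, and otherwise there is one. By Schur's criterion \cite{Sch}, for $S_n$ this means that every $c\in\Ga$ either has only cycles of odd length, or is an odd permutation with distinct cycle lengths. For $A_n$ it means that the cycle lengths of each $c\in\Ga$ are all odd or all distinct. Fixed points count as cycles.
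\end{rem}

We now use the powers $G^k$. Suppose that $k$ systems in $G$ have the same genus and that their $i$-th branch letters are conjugate, for each $i$. Together they form a word in $G^k$. We call them \emph{independent} if this word generates $G^k$.

\begin{lemma}\label{tuples}
Let $n\geq5$ and $g\geq K\log n$, and fix $\nu$ and $\e$. Assume that $G=A_n$ and $k\leq6$, or that $G=S_n$, $k=2$ and $\Ga$ contains an odd permutation. Then $\Map_{g,d}$ is transitive on the independent $k$-tuples of systems with these invariants, taken up to conjugation.
\end{lemma}

\begin{proof}
All these tuples have the same type in $G^k$. Let $\Ga^*$ be the corresponding union of classes; it contains $(c,\dots,c)$ for each $c\in\Ga$. By Theorem \ref{main} and naturality, it suffices to show that $H_{2,\Ga^*}(G^k)\to H_{2,\Ga}(G)^k$ is injective.

The classes $(c,\dots,c)\wedge(1,\dots,z,\dots,1)$ show that $\Theta_{\Ga^*}$ maps onto $\Theta_\Ga^k$. By the K\"unneth formula, $H_2(G^k)\to H_2(G)^k$ is injective for $G=A_n$. For $G=S_n$ and $k=2$ its kernel is $G^{ab}\otimes G^{ab}$. This kernel is generated by $(c,1)\wedge(1,c)=(c,c)\wedge(1,c)\in\Theta_{\Ga^*}$, where $c\in\Ga$ is odd.
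\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The components correspond to the orbits of the braid group $B=\ker(\Map_{g,d}\to\Map_g)$. Surjectivity is contained in Theorem \ref{main}. Let $v,w$ have the same invariants. After applying a braid, we may assume that their corresponding branch letters are conjugate.

By Goursat's lemma, two such systems fail to be independent exactly when their monodromies have the same kernel (for $A_n$), or the same sign character (for $S_n$). In both cases this is an equivalence relation.

We claim that some pure braid $\beta$ makes $\beta w$ and $w$ independent. The pure braids form a normal subgroup of $\Map_{g,d}$, so we may check this on any system equivalent to $w$. By Theorem \ref{handle}, take one whose first handle is $e$. If $G=S_n$, arrange also that its last branch letter $c$ is odd. Apply \eqref{m5} to $c\,e$ and carry the branch letter back. This move is a pure braid, since it permutes no branch letters and becomes the identity when they are erased. It changes $e$ into $(c,1)$, which proves the claim.

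Thus $v$ is independent of $w$ or of $\beta w$. Replacing $(w,\beta)$ by $(\beta w,\beta^{-1})$ if necessary, assume the former. Lemma \ref{tuples} gives a mapping class $\varphi$ with $(v,w)=(\varphi\beta w,\varphi w)$. Hence $v=\varphi\beta\varphi^{-1}w\in Bw$.
\end{proof}

The alternating action found by Dunfield and Thurston \cite{DT} also occurs in our range.

\begin{cor}\label{alt}
Let $G=A_n$, $n\geq5$, $d\leq1$ and $g\geq K\log n$. Let $Z$ be the set of kernels of the monodromies in one equivalence class. Then $|Z|\geq8$, and the image of $\Map_{g,d}$ in $\Sym(Z)$ is $\Alt(Z)$.
\end{cor}

\begin{proof}
The class contains a system with eight trivial handles. Replacing any one of them by $(x,1)$, $x\neq1$, gives eight different kernels in $Z$, by Lemma \ref{triv}. Systems with distinct kernels are independent, since $G$ is nonabelian and simple. So the action on $Z$ is $6$-transitive by Lemma \ref{tuples}. A finite $6$-transitive group contains the alternating group \cite[\S7.3]{DM}, and $\Map_{g,d}$ is perfect for $g\geq3$, $d\leq1$.
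\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Corollary \ref{alt} to $A_5$ with $d=1$, and put $n=|Z|\leq60^{2g}$. The braid group is now the surface group $\Pi_g$. It is normal in $\Map_{g,1}$, and it acts nontrivially on $Z$ by the claim in the proof of Theorem \ref{C}. We obtain an epimorphism $\mu\colon\Pi_g\to\Alt(Z)=A_n$ whose kernel is invariant under all mapping classes. No system equivalent to $\mu$ contains $e$, for otherwise every nonseparating simple loop would lie in $\ker\mu$.

On the other hand, let $s_1,s_2$ generate $A_n$. Both classes in $H_2(A_n)$ are represented by systems $(s_1,1)(s_2,1)\,h\,e^{g-3}$, with $h=e$ and $h=\big((12)(34),(13)(24)\big)$ respectively. So there are at least three equivalence classes.
\end{proof}

\section{Proof of Theorem \ref{handle}}

We first show that a handle can be made to move one point as we wish. We then double the number of points under control, and use this to remove all sheets. The last step adapts the argument to the classical groups.

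\subsection*{1st step: equidistribution on a transitive set}

In this step $G$ is any finite group acting transitively on a set $Y$ with $|Y|\geq2$. A word $w$ is \emph{transitive} if $\langle w\rangle$ is transitive on $Y$.

A \emph{random word} is a uniformly chosen standard word in a given equivalence class. If we condition on its last few handles, the law of the remaining initial part is invariant under moves. By Lemma \ref{sub}, \emph{all subproducts of the initial part then have the same conditional law}.

\begin{lemma}\label{gen}
In a random transitive word of genus $g>j$, any given $j$ consecutive handles fail to be transitive with probability at most $|Y|(9/10)^j$.
\end{lemma}

\begin{proof}
By \eqref{m1} it suffices to treat the last $j$ handles. Let $o_i$ be the number of orbits on $Y$ of the group generated by the last $i$ handles. Condition on these handles, where $i<j$, and suppose that $o_i\geq2$. Let $M$ be the setwise stabilizer of one orbit. Some entry of the initial part lies outside $M$.

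Form $x=x_1\cdots x_r$ as in the definition of a subproduct of the initial part, choosing the $x_l$ uniformly and independently. Let $l$ be the first letter with an entry outside $M$. Whatever the other choices, some choice of $x_l$ gives $x\notin M$. So $\PP(x\notin M)\geq1/3$. The initial part has at least two handles, so the probability that none contributes is at most $1/9$. Hence the first entry of its last handle lies outside $M$ with probability at least $2/9>1/5$.

Each orbit is therefore merged with another one with probability at least $1/5$, and the conditional expectation of $o_{i+1}$ is at most $\frac9{10}o_i$. By induction $\EE(o_j\mathbf 1_{o_j\geq2})\leq|Y|(9/10)^j$.
\end{proof}

Let $\ell^2_0(Y)$ be the space of real functions on $Y$ with sum zero, and let $\mathcal H$ be an orthogonal sum of copies of it. If $S$ generates a transitive group, then
\begin{equation}\label{poinc}
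\|f\|^2\leq|Y|^2\sum_{s\in S}\|sf-f\|^2\qquad(f\in\mathcal H).
\end{equation}
This follows from the Cauchy--Schwarz inequality along simple paths in the Schreier graph. The next lemma removes the dependence on $Y$.

\begin{lemma}\label{gap}
There is an absolute constant $K_1$ with the following property. Let $z$ be a transitive block of genus at least $K_1\log|Y|$, and let $f\in\mathcal H$. Then $z\sim z'(a,b)$, with $z'$ transitive and $\|af-f\|^2\geq\|f\|^2/128$.
\end{lemma}

\begin{proof}
Assume $\|f\|=1$. Let $(a_1,b_1)\cdots(a_g,b_g)$ be a random block in the class of $z$, and put $D=\EE\|a_1f-f\|^2$. We construct vectors $f_j$, depending only on the last $16j$ handles, such that $f_0=f$ and
\begin{equation}\label{contr}
D_j:=\EE\|a_1f_j-f_j\|^2\leq4^{-j}D,\qquad \EE\|f_{j+1}-f_j\|^2\leq D_j .
\end{equation}

Suppose that $f_j$ is given and that $g-16j\geq33$. Denote the first entries of the last $33$ handles of the initial part, in order, by $p_{16},\dots,p_1,y,q_1,\dots,q_{16}$. Set
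$$
P_i=(p_i\cdots p_1)^{-1}f_j,\qquad Q_i=q_1\cdots q_if_j\qquad(1\leq i\leq16).
$$
The distance between any two of these $32$ vectors is $\|xf_j-f_j\|$ for a subproduct $x$ of the initial part. Its mean square is therefore $D_j$. The same is true of the $32$ vectors $P_i$, $yQ_i$. The centroids $\bar P,\bar Q$ satisfy
$$
\|\bar P-\bar Q\|^2=\frac1{16^2}\sum_{i,l}\Big(\|P_i-Q_l\|^2-\tfrac12\|P_i-P_l\|^2-\tfrac12\|Q_i-Q_l\|^2\Big).
$$
Hence $\EE\|\bar P-\bar Q\|^2=D_j/16$, and likewise $\EE\|\bar P-y\bar Q\|^2=D_j/16$. It follows that $\EE\|y\bar Q-\bar Q\|^2\leq D_j/4$. Put $f_{j+1}=\bar Q$. Given the last $16(j+1)$ handles, $y$ and $a_1$ have the same law, so $D_{j+1}\leq D_j/4$. The second inequality in \eqref{contr} holds by convexity.

By Lemma \ref{gen} there is $j_0=O(\log|Y|)$ such that the first $j_0$ handles are transitive with probability at least $0.999$. Choose $j=O(\log|Y|)$ with $4^j>j_0|Y|^2$. Choose $K_1$ so that $g\geq16j+j_0+33$.

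Suppose that $D\leq1/64$. By \eqref{contr}, $\EE\|f_j-f\|^2\leq4D\leq1/16$, so $\|f_j\|\geq1/2$ with probability at least $3/4$. With probability at least $1/2$ this holds and the first $j_0$ handles are transitive. Apply \eqref{poinc} to their $2j_0$ entries and take expectations. We get $1/8\leq2j_0|Y|^24^{-j}D<1/32$, which is absurd.

Thus $D>1/64$. Since $\|a_gf-f\|^2$ has mean $D$ and is at most $4$, it is at least $1/128$ with probability greater than $1/512$. As $1/512>0.001$, this happens for some block whose first $j_0$ handles are transitive.
\end{proof}

\begin{prop}\label{mix}
There is an absolute constant $K_2$ with the following property. Let $z$ be a transitive block of genus at least $K_2\log|Y|$. Then there is a probability distribution on the blocks $z'(x,y)\sim z$ with $z'$ transitive, such that
$$
\frac1{2|Y|}\leq\PP(x\eta=\eta')\leq\frac3{2|Y|}\qquad\text{for all }\eta,\eta'\in Y.
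$$
\end{prop}

\begin{proof}
Let $\mathcal H=\mathrm{End}(\ell^2_0(Y))$, with the Hilbert--Schmidt norm and the action by left multiplication. Use Lemma \ref{gap} to split off a handle $(a_0,b_0)$, and let $f_0\in\mathcal H$ be the operator $a_0$. Given $f_{i-1}$, apply the lemma to this vector and to the remaining block. This splits off a handle $(a_i,b_i)$, and we put $f_i=\frac12(1+a_i)f_{i-1}$. By the parallelogram law, $\|f_i\|^2\leq(1-\frac1{512})\|f_{i-1}\|^2$.

After $r=O(\log|Y|)$ steps we have $\|f_r\|\leq1/(2|Y|)$ and $z\sim z''(a_r,b_r)\cdots(a_0,b_0)$, with $z''$ transitive. Let $x=a_r^{\delta_r}\cdots a_1^{\delta_1}a_0$, with independent uniform $\delta_i\in\{0,1\}$. The mean of $x$ on $\ell_0^2(Y)$ is $f_r$, so $\PP(x\eta=\eta')$ differs from $1/|Y|$ by at most $\|f_r\|$. Now apply Lemma \ref{sub} to the last $r+1$ handles.
\end{proof}

\begin{cor}\label{log}
There is an absolute constant $K_3$ such that every word $w$ of genus greater than $K_3\log|\langle w\rangle|$ is equivalent to a word ending in $e$.
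\end{cor}

\begin{proof}
We may assume that $G=\langle w\rangle$ is nontrivial. Take $Y=G$. By Lemma \ref{gen} we may assume that the handles of $w$ generate $G$. Proposition \ref{mix} splits off a handle $(1,y)$ and leaves a generating word. Conclude by \eqref{m2} and Lemma \ref{triv}.
\end{proof}

\subsection*{2nd step: doubling the number of controlled sheets}

Let $X=X_1,X_2,\dots,X_k$ be disjoint sets with $k\leq6$ and $8\leq|X_i|\leq n$. Words now have their entries in $\prod\Sym(X_i)$. The sets $X_2,\dots,X_k$ play a passive role, and one may take $k=1$ at first reading. A word is \emph{full} if the group it generates contains $\prod\Alt(X_i)$.

Write $X^{(j)}$ for the set of $j$-tuples of distinct points of $X$. Then
\begin{equation}\label{crit}
w\text{ is full}\iff w\text{ is transitive on }\textstyle\prod_iX_i^{(6)}.
\end{equation}
Indeed, suppose that $H=\langle w\rangle$ is transitive there. Each projection of $H$ is $6$-transitive, so $[H,H]$ projects onto every $\Alt(X_i)$. If it were not the whole product, it would link two factors by an isomorphism. This isomorphism is induced by a unique bijection $X_i\to X_j$. Its graph would be $H$-invariant, contradicting transitivity. The converse is clear.

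For $U\subset X$, a word is \emph{$U$-full} if its entries fix $U$ pointwise and it is full on $X\setminus U,X_2,\dots,X_k$.

\begin{definition}
We consider two properties of a full block $z$.
\begin{itemize}
\item $P(m)$: for every injection $\alpha$ of at most $m$ points of $X$ into $X$, we have $z\sim z'(x,y)$, with $z'$ full and $x$ extending $\alpha$.
\item $R(m,\kappa)$: for every $U\subset X$ with $|U|\leq m$, we have $z\sim z_UJ$, with $z_U$ a $U$-full block and $g(J)\leq\kappa$.
\end{itemize}
Let $\mathcal S(m,\kappa,T,N)$ be the statement that all full blocks of genus at least $T$ have both properties, for all sets $X_i$ as above with $|X|\geq N$.
\end{definition}

In $R(m,\kappa)$ the remainder $J$ may equally well be carried to the left of $z_U$.

\begin{lemma}\label{base}
$\mathcal S(1,T_0,T_0,9)$ holds for some $T_0=O(\log n)$.
\end{lemma}

\begin{proof}
Let $Y=X^{(7)}\times\prod_{i>1}X_i^{(6)}$. By \eqref{crit}, a word is full if and only if it is transitive on $Y$. So Proposition \ref{mix} gives $P(1)$.

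Let $U=\{u\}$, and let $Y'\subset Y$ consist of the tuples that begin with $u$. We transfer handles one at a time from a full block $z_1$, initially $z$, to a block $z_2$ fixing $u$, initially empty. Suppose that $z\sim z_1z_2$, that $g(z_1)\geq K_2\log|Y|+1$, and that $z_2$ has $o$ orbits on $Y'$.

Split off from $z_1$ a handle whose first entry fixes $u$, and rotate it. This gives a handle $(a,b)$ with $bu=u$. Apply Proposition \ref{mix} to the full block on its left, and then \eqref{m4}. The handle becomes $(xa,b)$. Carry the other new handle back to its left, where it joins $z_1$.

Condition on the event $xau=u$, which has probability at most $3|Y'|/(2|Y|)$. Let $O$ be an orbit of $z_2$ with $|O|\leq|Y'|/2$, and let $\eta\in O$. The event $xa\eta\in Y'\setminus O$ has probability at least $|Y'|/(4|Y|)$, hence conditional probability at least $1/6$. So for some $x$ the handle $(xa,b)$ fixes $u$ and fails to preserve at least $(o-1)/6$ orbits. Adding it to $z_2$ multiplies $o-1$ by at most $11/12$.

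After $O(\log n)$ transfers $z_2$ is transitive on $Y'$, hence $U$-full. We continue until $g(z_1)<K_2\log|Y|+1$.
\end{proof}

We can multiply the number of controlled points at an additive cost in genus.

\begin{lemma}\label{amp}
Assume $\mathcal S(m,\kappa,T,N)$, and let $l\geq1$. If $|X|\geq N+lm$, every full block of genus at least $T+l(\kappa+1)$ has property $P(lm)$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=1$ being given. Split the domain of $\alpha$ as $V_1\sqcup V_2$, with $|V_1|\leq m$ and $|V_2|\leq(l-1)m$. Put $U=\alpha(V_1)$. By $P(m)$ and $R(m,\kappa)$,
$$
z\sim J\,z_U\,(x_1,y_1),
$$
where $x_1=\alpha$ on $V_1$, the block $Jz_U$ is full, $z_U$ is $U$-full and $g(J)\leq\kappa$. Both $x_1(V_2)$ and $\alpha(V_2)$ lie in $X\setminus U$. By induction, applied on $X\setminus U$, we have $z_U\sim z_U'(x_2,y_2)$, where $z'_U$ is $U$-full and $x_2x_1=\alpha$ on $V_2$. Since $x_2$ fixes $U$, the product $x_2x_1$ extends $\alpha$. By Lemma \ref{sub}, a move on the last two handles makes it the first entry of the last one.

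It remains to see that $Jz_U'$ is full. The blocks $z_U$ and $z'_U$ have the same orbits on $X$, so $Jz_U'$ is transitive on $X$. Its group contains $\Alt(X\setminus U)\times\prod_{i>1}\Alt(X_i)$. Since $|X|>2|U|$, the conjugates of $\Alt(X\setminus U)$ in this group have pairwise intersecting supports, which cover $X$. Hence they generate $\Alt(X)$.
\end{proof}

Applying $R(m,\kappa)$ twice gives $R(2m,2\kappa)$, but iterating this would cost a genus at least linear in $n$. The main point of the paper is that the remainder can be compressed again. A single handle which controls sufficiently many points can correct many handles at once.

\begin{prop}\label{double}
Let $L=2^{65}$. Then $\mathcal S(m,\kappa,T,N)$ implies
$$
\mathcal S\big(2m,\ \tfrac\kappa2+9,\ T+2L(\kappa+1),\ N+2Lm\big).
$$
\end{prop}

\begin{proof}
Let $|X|\geq N+2Lm$, and let $z$ be a full block of genus at least $T+2L(\kappa+1)$. Lemma \ref{amp} gives $P(2m)$.

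Let $|U|\leq2m$ and $W=X\setminus U$. Use $P(2m)$ to split off a handle $\pi$ whose first entry $p$ satisfies $p(U)\subset W$. Then apply $R(m,\kappa)$ successively to the two halves of $U$. We obtain
$$
z\sim z_U\,J\,\pi,\qquad z_U\ \text{$U$-full},\qquad g(J)\leq2\kappa .
$$
Here $g(z_U)\geq T+L(\kappa+1)+\kappa+8$ and $|W|\geq N+Lm$. By Lemma \ref{amp} we can split off up to $\kappa+8$ handles, one after another, from the right end of $z_U$. Each time we may prescribe the first entry on $Lm$ points of $W$, and what is left of $z_U$ stays $U$-full. We call these handles \emph{tools}. After use, a tool is carried to the right end of the whole word.

\smallskip
\noindent\emph{Choice of a tool.} Put $r_j=256^{8-j}\cdot2m$ for $0\leq j\leq8$, so that $r_0=Lm$. We claim the following for $1\leq j\leq8$.
\begin{itemize}
\item[$(*)$] Given at most $32$ pairs of injections $\varphi_i,\psi_i\colon Z_i\to X$ with $|Z_i|=r_{j-1}$, there are subsets $Z'_i\subset Z_i$ of size $r_j$, and a tool whose first entry $x$ satisfies $x\varphi_i=\psi_i$ on $Z_i'$ for all $i$.
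\end{itemize}
Choose the $Z'_i$ in turn, so that the sets $\varphi_i(Z_i')$ are disjoint from each other and from $U$, and likewise the sets $\psi_i(Z_i')$. At each stage at most $2(31r_j+2m)\leq64r_j$ of the $256r_j$ points are excluded, so this is possible. The conditions on $x$ then define an injection of at most $32r_j\leq Lm$ points of $W$ into $W$. This proves $(*)$.

\smallskip
Let $B$ consist of the first $32$ handles $(a_i,b_i)$ of $J$, or of all of them if there are fewer. We use eight tools to turn $B$ into a block fixing $U$.

\smallskip
\noindent\emph{Tools 1 and 2: fixed points for each handle.} Pass a tool with first entry $x$ through $B$ by repeated use of \eqref{m4}. The $i$-th handle becomes
$$
(w_ixw_i^{-1}a_i,\;b_i),\qquad w_i=b_{i-1}\cdots b_1,
$$
and the $w_i$ do not depend on $x$. Choose the tool by $(*)$ with $j=1$, any sets $Z_i\subset X$ of size $r_0$, and $\varphi_i=w_i^{-1}a_i$, $\psi_i=w_i^{-1}$. The first entry of each handle now fixes $r_1$ points. Rotate all handles of $B$, so that their second entries fix these points. Repeat the operation with $j=2$, taking these points as the sets $Z_i$. The two entries of each handle now have $r_2$ common fixed points.

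\smallskip
\noindent\emph{Tools 3 to 7: common fixed points.} Let $3\leq j\leq7$ and $t=2^{7-j}$. Suppose that $B=B_1\cdots B_{2t}$, where the entries of $B_i$ fix pointwise a set $Z_i$ of size $r_{j-1}$. This holds for $j=3$, with some $B_i$ possibly empty.

For $i\leq t$ let $\varphi_i$ be the inclusion of $Z_i$, and let $\psi_i$ be any bijection $Z_i\to Z_{2t+1-i}$. Take the tool given by $(*)$, and use \eqref{m3} to conjugate $B_1\cdots B_t$ by its first entry. Now $B_i$ and $B_{2t+1-i}$ have $r_j$ common fixed points, for every $i\leq t$.

Once the tool has been removed, the two middle blocks are adjacent. Regard them as a single block and carry it to the left end of $B$. It gets conjugated, so it still has $r_j$ fixed points. Do the same with the next pair, and so on. We obtain $t$ consecutive blocks with $r_j$ fixed points each. After $j=7$, all entries of $B$ have $r_7$ common fixed points.

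\smallskip
\noindent\emph{Tool 8: moving the fixed points to $U$.} At least $2m$ of these points lie in $W$. Take a tool that maps $|U|$ of them onto $p(U)$, and conjugate $B$ by \eqref{m3}. Now $B$ fixes $p(U)$ pointwise. Carry the rest of $J$ to the left of $B$, so that $B$ is next to $\pi$. The inverse of \eqref{m3} gives
$$
B\,\pi\sim\pi'\;{}^{p^{-1}}B,
$$
where $\pi'$ still has first entry $p$. The block ${}^{p^{-1}}B$ fixes $U$ pointwise.

\smallskip
Repeat this procedure, with $\pi'$ in place of $\pi$, until $J$ is exhausted. The blocks already treated are not changed again. There are at most $\kappa/16+1$ rounds, so at most $\kappa/2+8$ tools are used. Finally carry $\pi$ to the right end. The treated blocks join what is left of $z_U$ to form a $U$-full block. The remainder consists of the tools and $\pi$, and has genus at most $\kappa/2+9$.
\end{proof}

\subsection*{3rd step: the groups $A_n^k$ and $S_n^k$}

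For $n<8$ Corollary \ref{log} suffices, so let $n\geq8$. Lemma \ref{base} and Proposition \ref{double} give $\mathcal S(2^j,\kappa_j,T_j,N_j)$ for all $j\geq0$, where
$$
\kappa_j\leq2^{-j}T_0+18,\qquad T_j=T_0+2L\sum_{i<j}(\kappa_i+1),\qquad N_j=9+2L(2^j-1).
$$
Only $j\leq\log_2n$ will occur. In this range $\sum\kappa_j=O(\log n)$, and hence $T_j=O(\log n)$.

Take a word of genus $g$ generating $A_n^k$ or $S_n^k$, where $g$ exceeds a large absolute multiple of $\log n$. By Lemma \ref{gen} and \eqref{crit}, we may assume that its handles form a full block.

As long as $|X|\geq9$, take the largest $j$ with $N_j\leq|X|$, and choose $U\subset X$ with $|U|=2^j$. Apply $R(2^j,\kappa_j)$, and continue with the block $z_U$ on $X\setminus U$. Since $N_{j+1}-N_j=2L\cdot2^j$, each $j$ is used at most $2L$ times. So we reach $|X|=8$ after losing at most $2L\sum\kappa_j=O(\log n)$ handles. In particular the genus stays above all the thresholds $T_j$.

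Do the same with $X_2,\dots,X_k$ in the role of $X$. We are left with a block of genus $g-O(\log n)$ whose entries lie in a group of order at most $(8!)^6$. Corollary \ref{log} gives a trivial handle in it.

\subsection*{4th step: the other simple groups}

Let $G\leq S_n$ be simple. If $G\cong A_m$, then $m\leq n$ and the third step applies. If $G$ is of Lie type of rank $\rho$ over $\mathbb F_q$, then $\rho\log q=O(\log n)$ \cite[\S\S5.2, 5.3]{KL}. So $\log|G|=O(\log n)$ for groups of bounded rank, and also for cyclic and sporadic groups. These cases follow from Corollary \ref{log}.

There remain the classical groups of large rank. A generating word lifts to a generating word of the quasisimple group $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$, so we work in that group.

Call a sequence of $m$ mutually orthogonal hyperbolic pairs a \emph{frame of length $m$}. For $SL(V)$ we work in $V\oplus V^*$, and a hyperbolic pair is a vector $v$ together with a covector $\xi$ such that $\xi(v)=1$. We repeat the second and third steps with $k=1$ and the following substitutions.
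\begin{center}
\begin{tabular}{l|l}
$X$, $|X|$ & $V$, its Witt index\\
$m$ distinct points & a frame of length $m$\\
disjoint, $X\setminus U$ & orthogonal, $U^\perp$\\
injection defined on $Z$ & isometric embedding of the span of $Z$\\
subset of $Z$ & frame in the span of $Z$\\
full & generating the classical group
\end{tabular}
\end{center}
The lower bounds $8$ and $9$ for $|X|$ become $N_*$ and $N_*+1$, for a large absolute constant $N_*$. The argument used four facts about permutations, and each has its counterpart.
\begin{enumerate}
\item[(a)] By Witt's theorem, the group is transitive on frames of a given length whose orthogonal complement has index at least $3$. The stabilizer is the classical group of that complement.
\item[(b)] The criterion \eqref{crit} holds. A subgroup that is transitive on frames of length $6$ is transitive on totally singular $6$-spaces (on all $6$-spaces of $V$ in the linear case). In large rank, the stabilizer of such a space occurs in no maximal factorization of the simple group \cite[Tables 1--3]{LPS}. So the subgroup is the whole group.
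\item[(c)] In Lemma \ref{amp} the block $Jz'_U$ is full, because $z_U$ and $z'_U$ now generate the same group.
\item[(d)] In $(*)$, the orthogonality requirements impose at most $128r_j$ linear conditions on a hyperbolic space of index $256r_j$. A subspace of codimension $t$ in a hyperbolic space of index $s$ contains a frame of length $s-t$. So $Z'_i$ can be chosen. The same fact gives the frame in $W$ needed for Tool 8.
\end{enumerate}
In Lemma \ref{base} we now have $\log|Y|=O(\rho\log q)=O(\log n)$, and the number of doublings is $O(\log\rho)$. The third step therefore loses $O(\log n)$ handles. It ends in a classical group of bounded rank, whose order has logarithm $O(\log q)$. Corollary \ref{log} gives a trivial handle there. This proves Theorem \ref{handle}. \qed

\end{document}
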